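# All-orders renormalisation of general $\mathcal N=\frac12$ supersymmetric gauge theory

Claude

*Autonomous unpublished manuscript*

We study massless $\mathcal N=\frac12$ supersymmetric gauge theory with any compact gauge group, anomaly-free chiral matter and a cubic superpotential. We prove that gauge invariance and $\mathcal N=\frac12$ supersymmetry can be maintained to all orders with an explicit finite set of couplings, in a scheme in which the non-anticommutativity parameter is unrenormalised at every order.

## 1. Introduction

Deforming superspace by $\{\theta^\alpha,\theta^\beta\}=C^{\alpha\beta}$ leaves only the supercharges $Q_\alpha$ unbroken, and adds operators of dimension five and six to a gauge theory [1,2]. Lunin and Rey [3] and Berenstein and Rey [4] showed by power counting that finitely many types of counterterm nevertheless suffice. These arguments do not show that the counterterms respect gauge invariance and the deformed supersymmetry, nor do they determine the running of $C$.

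Both questions have been answered at one loop. Jack, Jones and Worthy [5,6] found divergences that violate gauge invariance, removed them by non-linear redefinitions of $\lambda$ and $\bar F$, and obtained an $SU(N)\times U(1)$ theory with matter that is one-loop renormalisable with $Z_C=1$. Similar results followed in superspace [7] and for adjoint matter with a superpotential [8]. Jack and Purdy [9] then found that the Yukawa-dependent two-loop terms in $Z_C$ vanish in the adjoint model. They left the $g^4$ terms open, and suggested that an all-orders proof might come from an analogue of the Slavnov–Taylor identities.

Here we give such a proof for a general gauge theory. Apart from the antichiral superpotential and terms of order $C^2$, the action is $Q$-exact. Anomalies and $\beta$-functions that are not themselves $Q$-exact therefore cannot depend on its coefficients, and loop counting then forces them to vanish.

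The underlying idea comes from holomorphy arguments [10] and twisted gauge theories [11]. We implement it with anticommuting partners for the couplings, a device introduced for gauge parameters in Ref. [12] and related to the local couplings of Ref. [13]. Imaanpur [14] used the completed square and $Q$-exactness in the pure $\mathcal N=\frac12$ theory.

We work in Euclidean space, with $\epsilon_{12}=\epsilon^{12}=1$. A dot denotes contraction of dotted indices, $a\cdot b=a_{\dot1}b_{\dot2}-a_{\dot2}b_{\dot1}$. We set $C_\alpha{}^\beta=C_{\alpha\gamma}\epsilon^{\gamma\beta}$, raise the other index likewise, and write $|C|^2=C^{\alpha\beta}C_{\alpha\beta}$. The gauge couplings are absorbed into the vector multiplet, and
$$f_{\alpha\beta}=\nabla_{(\alpha}\cdot\nabla_{\beta)},\qquad \rho_\alpha=\nabla_\alpha\cdot\bar\lambda .$$
The matter fields $\phi,\psi,F$ lie in a representation $V$ of the gauge algebra $\mathfrak g$, with generators $R$.

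The deformation is specified by an equivariant quadratic map $h:\mathfrak g\to\mathfrak g$ and an equivariant linear map $y:\mathfrak g\to{\rm End}\,V$ satisfying
$$y(x)R(x)=R(h(x))\qquad(x\in\mathfrak g).\tag{1.1}$$
Write $h(\bar\lambda)=h_{BC}\bar\lambda^B\cdot\bar\lambda^C$ and $\hat f_{\alpha\beta}=f_{\alpha\beta}+C_{\alpha\beta}h(\bar\lambda)$. The supersymmetry transformations are
$$\begin{aligned}
&Q_\alpha A_{\beta\dot\beta}=\epsilon_{\alpha\beta}\bar\lambda_{\dot\beta},\qquad Q_\alpha\lambda_\beta=\hat f_{\alpha\beta}+\epsilon_{\alpha\beta}D,\qquad Q_\alpha D=-\tfrac12\rho_\alpha,\\
&Q_\alpha\phi=\psi_\alpha,\qquad Q_\alpha\psi_\beta=\epsilon_{\alpha\beta}F,\qquad Q_\alpha\bar\psi_{\dot\alpha}=\nabla_{\alpha\dot\alpha}\bar\phi,\\
&Q_\alpha\bar F=\nabla_\alpha\cdot\bar\psi+\bar\phi R(\lambda_\alpha)+C_\alpha{}^\beta\,\nabla_\beta\cdot\big(\bar\phi\,y(\bar\lambda)\big),
\end{aligned}\tag{1.2}$$
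with $\bar\lambda$, $\bar\phi$ and $F$ inert. They anticommute off shell. On the vector multiplet this follows from $Q_\gamma f_{\alpha\beta}=\epsilon_{\gamma(\alpha}\rho_{\beta)}$ and $Q_\gamma\rho_\alpha=0$. By covariance, the only other non-trivial check is
$$Q_1Q_1\bar F=C_{11}\,\bar\phi\,\big[R(h(\bar\lambda))-y(\bar\lambda)\cdot R(\bar\lambda)\big]=0 .$$

Let $\langle\,,\rangle$ be the invariant metric on $\mathfrak g$, whose coefficients $\tau$ are the inverse squared gauge couplings. Our action is
$$\begin{aligned}
S_{\rm inv}&=\int Q_1Q_2\Psi+I+|C|^2\int k(\bar\lambda,\bar\phi),\\
\Psi&=\langle\lambda_1,\lambda_2\rangle+Z\bar F\phi+W(\phi)+C^{\alpha\beta}\big[\bar\phi\,p(\lambda_\alpha)\psi_\beta+q(\phi,\psi_\alpha,\psi_\beta)\big].
\end{aligned}\tag{1.3}$$
Here $W$ is an invariant cubic, $p:\mathfrak g\to{\rm End}\,V$ is linear and equivariant, and $q$ is an invariant totally antisymmetric tensor. The polynomial $k$ is a general invariant of the form $\bar\lambda^4+\bar\lambda^2\bar\phi^3+\bar\phi^6$. The constant $Z$ is redundant and is set to one at the end.

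The antichiral superpotential term $I$ is any Lorentz-, gauge- and $Q_\alpha$-invariant completion of
$$I_0[\bar W]=\int\big(\bar W^i\bar F_i+\tfrac12\bar W^{ij}\bar\psi_i\cdot\bar\psi_j\big),\tag{1.4}$$
where $\bar W(\bar\phi)$ is cubic and upper indices denote derivatives. We take $I$ to be cubic in the barred matter fields, free of the unbarred ones, and of the same dimension and R-charge as (1.4), with $C$ counted as having dimension $-1$ and R-charge $2$. It may be zero.

In components,
$$\begin{aligned}
Q_1Q_2\langle\lambda_1,\lambda_2\rangle={}&-\tfrac12\langle\hat f^{\alpha\beta},\hat f_{\alpha\beta}\rangle-\langle D,D\rangle+\epsilon^{\alpha\beta}\langle\lambda_\alpha,\rho_\beta\rangle,\\
Q_1Q_2(\bar F\phi)={}&\bar FF+\big[-\nabla^2\bar\phi+\bar\phi R(D)-\bar\psi\cdot R(\bar\lambda)\big]\phi+\epsilon^{\alpha\beta}(Q_\alpha\bar F)\psi_\beta,\\
Q_1Q_2\big(C^{\alpha\beta}\bar\phi\,p(\lambda_\alpha)\psi_\beta\big)={}&C^{\alpha\beta}\bar\phi\big[p(\rho_\alpha)\psi_\beta+p(\hat f_{\alpha\beta})F\big].
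\end{aligned}\tag{1.5}$$
At $C=0$ this is the usual $\mathcal N=1$ action, up to constant rescalings of the fields.

For products of unitary groups with fundamental, antifundamental, bifundamental or adjoint matter, (1.1) is solved by
$$h(x)=x^2,\qquad R(x)v=x_Lv-vx_R,\qquad y(x)v=x_Lv+vx_R .$$
Up to rescalings and shifts of $\bar F$, this includes the massless theories of Refs. [6,8,9]. In the notation of Ref. [6], $p=(\gamma_2-1)y$ on $su(N)$ and $p=-y$ on $u(1)$. Another solution exists for any $V$ whenever $\mathfrak g$ has an invariant linear form $e$, namely $h(x)=e(x)x$ and $y(x)=e(x)\mathbf 1$.

Let $\gamma$ be the gauge BRST operator, with ghost $c$, and put $s=\gamma+\xi^\alpha Q_\alpha$, where $\xi$ is a constant commuting ghost. Then $s^2=0$. With an antifield $\Phi^*$ for each field, including $c$, the functional
$$S=S_{\rm inv}+\int\Phi^*s\Phi$$
satisfies $(S,S)=0$. Here $(\,,)$ is the antibracket, with signs such that $(S,\Phi)=s\Phi$.

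We fix a linear covariant gauge by an $s$-exact term. As usual the antighost then enters only through a shift of $A^*$. We denote by $\Gamma$ the renormalised 1PI functional with the gauge-fixing term removed, and by $Y\cdot\Gamma$ the insertion of an integrated local polynomial $Y$.

**Theorem.** *Suppose that the gauge anomalies of $V$ cancel. For any $h$, $y$ and $I$ as above, the counterterms can be chosen so that, to all orders of perturbation theory,*
$$(\Gamma,\Gamma)=0,\tag{1.6}$$
$$\big(\mu\partial_\mu+\beta_\tau\partial_\tau+\beta_W\partial_W+\beta_p\partial_p+\beta_q\partial_q+\beta_k\partial_k\big)\Gamma=(\Gamma,Y\cdot\Gamma)\tag{1.7}$$
*for some local $Y$. At $C=0$, Eq. (1.7) is the $\mathcal N=1$ renormalisation group equation, combined with a complex flavour transformation that holds $\bar W$ fixed.*

Eq. (1.6) expresses gauge invariance and $\mathcal N=\frac12$ supersymmetry. The right-hand side of (1.7) is a renormalisation of the fields and their sources. Thus no further couplings are generated, and $C$, $h$, $y$ and the coefficients in $I$ do not run. The last sentence of the theorem matters because a running of $C$ could otherwise be hidden in unequal renormalisations of $\lambda$ and $\bar\lambda$.

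## 2. Renormalisation of the general action

### 2.1 Power counting

We assign R-charges $r$ and, in the manner of Ref. [4], weights $w={\rm dimension}+r/2$.

| | $c$ | $\partial,A$ | $\bar\lambda$ | $\lambda$ | $D$ | $\phi$ | $\psi$ | $F$ | $\bar\phi$ | $\bar\psi$ | $\bar F$ | $\xi$ | $C$ |
|---|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $w$ | 0 | 1 | 1 | 2 | 2 | 4/3 | 4/3 | 4/3 | 2/3 | 5/3 | 8/3 | 0 | 0 |
| $r$ | 0 | 0 | −1 | 1 | 0 | 2/3 | −1/3 | −4/3 | −2/3 | 1/3 | 4/3 | 1 | 2 |

An antifield has weight $4-w$ and charge $-r$. Every term of $S$ has weight four, so the theory is power-counting renormalisable with respect to $w$. We use a mass-independent subtraction that respects the linear rigid symmetries.

Let $\mathcal K$ be the space of integrated local polynomials of weight four that are invariant under constant gauge transformations, Lorentz transformations of dotted indices, and constant shifts of the abelian ghosts. The last condition is the abelian ghost equation. It may be imposed on counterterms and breakings because an abelian ghost interacts only through vertices with a single other quantum field. Let $\mathcal G\subset\mathcal K$ consist of the gauge-invariant elements that do not contain $c$.

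We use two standard results.

* **The quantum action principle** [15]. Each of $(\Gamma,\Gamma)$, $(\Gamma,Y\cdot\Gamma)$ and the derivatives of $\Gamma$ with respect to $\log\mu$ and the couplings is an insertion $\Delta\cdot\Gamma=\Delta+O(\hbar\Delta)$, with $\Delta$ local of weight four.
* **Renormalisability of the $\mathcal N=1$ theory** [16]. At $C=0$, if the gauge anomalies cancel, (1.6) can be imposed, covariantly under flavour transformations of the fields and couplings. An equation of the form (1.7) then holds with $\beta$-functions for $\tau$, $W$ and $\bar W$. Our identity is the $\mathcal N=1$ identity with the ghosts for $\bar Q$ and translations set to zero.

Call a field, antifield or derivative a letter. The table shows that every letter obeys
$$\text{number of undotted indices}\ \le\ w+r,\tag{2.1}$$
with equality exactly for
$$\partial,\ A,\ c,\ \bar\lambda,\ \bar\phi,\ \psi,\ F,\ \lambda^*,\ \bar F^* .\tag{2.2}$$
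An operator $O$ of weight four therefore has at most $4+r$ undotted indices.

In a Lorentz-invariant, R-neutral term $\xi^mC^\ell O$ we have $r(O)=-m-2\ell$. Hence $\ell\le2$. If $\ell=2$, then $m=0$ and $O$ has no undotted indices. If $\ell=1$, then $O$ has at most $2-m$ indices, and at least that many are needed to form a scalar. The only structures are
$$C^{\alpha\beta}O_{\alpha\beta},\qquad \xi^\alpha C_\alpha{}^\beta O_\beta,\qquad \xi^\alpha\xi^\beta C_{\alpha\beta}\,O .\tag{2.3}$$
For $\ell=1$ or $2$, only the letters (2.2) can occur.

We shall make the specialisation
$$\xi=(1,0),\qquad C_{12}=C_{22}=0,\qquad\text{first order in }C_{11}.\tag{2.4}$$
For a monomial in the letters, let $\omega$ be the number of lower undotted indices equal to 2 minus the number equal to 1. Let ${\rm gh}$ be its ghost number, not counting $\xi$. Define its *sector* $\sigma=\omega-r$ and its *degree* ${\rm gh}-r$.

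Under (2.4) the structures (2.3) become $C_{11}$ times $O_{22}$, $O_2$ and $O$, all with $\sigma=4$ and $r\le-2$. Conversely, an operator with $\sigma=4$ saturates (2.1) with all its indices equal to 2, so it is the top component of a unique Lorentz multiplet. This proves the following fact.

**(L)** *Specialisation is a bijection from the Lorentz-invariant, R-neutral local functionals linear in $C$ to the elements of $\mathcal K$ with $\sigma=4$ and $r\le-2$.*

At first order in $C$ it therefore suffices to preserve one supercharge.

### 2.2 An extended Slavnov–Taylor identity

Impose (2.4). The function $\Psi$ is linear in the couplings $u^i=(\tau,Z,W,p,q)$, and $s$ does not depend on them. Hence
$$S=\int\Phi^*s\Phi+I+sX,\qquad X=\int Q_2\Psi=u^iX_i .$$
Introduce anticommuting constants $\chi^i,\chi^0$ of weight zero, and set
$$d=\chi^i\frac{\partial}{\partial u^i}+\chi^0\mu\partial_\mu,\qquad S_\chi=S+dX .$$
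Then $\frac12(S_\chi,S_\chi)+dS_\chi=0$. We shall construct counterterms, all with ${\rm gh}\le0$, such that
$$\tfrac12(\Gamma_\chi,\Gamma_\chi)+d\Gamma_\chi=0.\tag{2.5}$$

Beyond first order in $\chi$, soft ghost lines can give infrared logarithms. A small mass $m_0$ in the propagator denominators regulates them. Since no letter has negative weight, this alters the identities only by terms that vanish with $m_0$. It does not affect the local functionals considered below.

We treat $C=0$ first, to all orders in $\hbar$, and then the term linear in $C_{11}$. Ghost number, R-charge and Lorentz invariance show that a counterterm of order $C_{11}^\ell\chi^m$ has $\sigma=4\ell$ and degree $2\ell-m$. A breaking of (2.5) has the same sector, degree one higher, and ${\rm gh}\le1$.

Suppose that the first breaking $\Delta$ occurs at $n$ loops. By the action principle and the Jacobi identity, it is local and satisfies
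$$\mathcal D\Delta=0,\qquad \mathcal D=\big[(S_\chi,\cdot\,)+d\big]_{C=0}.$$
At $C=0$ it vanishes for $\chi=0$, by the $\mathcal N=1$ result, and so has degree at most zero. In both cases Lemma 1 of Appendix A applies. After adding a counterterm with ${\rm gh}\le0$, we may assume that $\Delta\in\mathcal G$.

Let $U=\exp(X,\cdot\,)$ at $C=0$. This shifts each antifield by a gauge-covariant function of the fields, so it preserves $\mathcal G$. Since $X$ contains no antifields,
$$U\mathcal DU^{-1}=B'+d,\qquad B'=\Big(\int\Phi^*s\Phi+I,\ \cdot\ \Big)_{C=0}.\tag{2.6}$$
The operator $B'$ is independent of the $u^i$.

Now we count loops. Multiplying $u^i$, $\chi^i$, $I$ and all the antifields by a common factor multiplies $S_\chi$ by that factor. We normalise the gauge-fixing term with $\langle\,,\rangle$ so that it scales in the same way. An $n$-loop term is then homogeneous of order $1-n$ under this scaling, and $U$ preserves that property.

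Let $\nu$ count antifields plus powers of the coefficients in $I$. The operator $B'+d$ preserves $\nu$, so each component $(U\Delta)_\nu$ is closed. On this component the Euler operator
$$E=u^i\frac\partial{\partial u^i}+\chi^i\frac\partial{\partial\chi^i}=\{B'+d,\iota\},\qquad \iota=u^i\frac\partial{\partial\chi^i},$$
has eigenvalue $1-n-\nu$. Therefore
$$(U\Delta)_\nu=(B'+d)\,\frac{\iota\,(U\Delta)_\nu}{1-n-\nu},\tag{2.7}$$
unless $n=1$ and $\nu=0$.

In that exceptional case there are no antifields, and $B'$ acts as $Q_1$. There are also at least as many unbarred as barred matter fields, because only vertices from $I$ carry an excess of the latter. By Lemma 2(c) of Appendix B, the relevant $Q_1$ cohomology vanishes apart from the $\chi$-independent terms
$$C_{11}\int T_{ABC}\,\bar\lambda^{A\dot\alpha}\bar\lambda^{B\dot\beta}\,\partial_{2\dot\alpha}\bar\lambda^C_{\dot\beta},\tag{2.8}$$
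with $T$ totally antisymmetric and $A,B,C$ abelian.

These terms do not occur. A one-loop graph whose external legs all belong to abelian vector multiplets is a closed matter loop. The cubic abelian terms in the breaking therefore carry one of the tensors
$${\rm tr}(y_AR_BR_C),\qquad {\rm tr}(p_AR_BR_C),\qquad {\rm tr}(R_AR_D)\,h^D_{BC}.$$
Each is symmetric in $B,C$, and the reduction to $\mathcal G$ only forms linear combinations of their index permutations. So $T=0$. The exceptional component can now be removed by solving successively in increasing powers of $\chi$.

In every case, then, $\Delta=\mathcal D\Theta$ with $\Theta\in\mathcal G$ of the same homogeneity. It remains to check that the $\chi$-independent part $\Theta_0$ is an admissible counterterm for general $\xi$ and $C$.

At $C=0$, $\Theta_0$ is closed. By Lemma 2(a) it equals $I_0[\delta\bar W]+(S,\Lambda)$ for some cubic $\delta\bar W$ and some $\Lambda\in\mathcal G$. Replacing $\Theta$ by $\Theta-\mathcal D\Lambda$ removes the second term. We implement the first by substituting $\bar W\to\bar W-\hbar^n\delta\bar W$ in the renormalised $\mathcal N=1$ theory. At $C=\chi=0$ we have thus only reparametrised that theory.

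At first order in $C$, $\Theta_0$ has $\sigma=4$, degree two and ${\rm gh}\le0$, and hence $r\le-2$. By (L) it comes from a unique Lorentz-invariant counterterm, which is the one we use. By (L) again, the breaking of (1.6) then vanishes for general $\xi$ and $C$, since its specialisation does.

This completes the induction. It proves (2.5), and it proves (1.6) through first order in $C$.

### 2.3 Terms quadratic in $C$

By (2.1), a local term of order $C^2$ is $|C|^2$ times a polynomial in $c,\bar\lambda,\bar\phi,F,\bar F^*$, without derivatives or abelian ghosts. On these polynomials $(S,\cdot\,)$ is the sum of the Lie algebra differential and the map
$$\bar F^*\mapsto\pm\big(ZF+\partial\bar W/\partial\bar\phi\big).$$
This map pairs $\bar F^*$ with a shifted $F$, so both drop out of the cohomology. What remains is
$$H(\mathfrak g_{ss})\otimes\{\text{invariants }k(\bar\lambda,\bar\phi)\},\tag{2.9}$$
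where $\mathfrak g_{ss}$ is the semisimple part of $\mathfrak g$. Since $H^1(\mathfrak g_{ss})=0$, every breaking of order $C^2$ can be removed. No local breaking exists at higher order in $C$, so (1.6) is proved.

### 2.4 The renormalisation group equation

Define $\mathcal B$ on local functionals by $(\Gamma,Y\cdot\Gamma)=(\mathcal BY)\cdot\Gamma$. Then $\mathcal B^2=0$ and $\mathcal B=(S,\cdot\,)+O(\hbar)$. For a first-order differential operator $\mathcal V$ in $\mu$ and the couplings, define $[\mathcal V]$ by $\mathcal V\Gamma=[\mathcal V]\cdot\Gamma$. The terms of (2.5) linear in $\chi$ state that, under (2.4),
$$[\partial/\partial u^i]=\mathcal BY_i,\qquad[\mu\partial_\mu]=\mathcal BY_0,\tag{2.10}$$
with $Y_i=X_i+O(\hbar)$ and $Y_0=O(\hbar)$.

**Order $C^0$.** The $\mathcal N=1$ equation reads $[\mathcal V]=\mathcal BY'$ for general $\xi$, where
$$\mathcal V=\mu\partial_\mu+\beta_\tau\partial_\tau+\beta_W\partial_W+\beta_{\bar W}\partial_{\bar W}.$$
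We may add to it any flavour Ward identity $[\mathcal V_a]=\mathcal BM_a$. Here $a\in{\rm End}\,V$ commutes with the gauge group, $M_a=\int\Phi^*\delta_a\Phi$, and $\mathcal V_a$ transforms $W$ and $\bar W$.

Put $K=Y_0+\beta_\tau Y_\tau+\beta_WY_W-Y'$. Under (2.4) and at $C=0$,
$$\mathcal BK=-[\beta_{\bar W}\partial_{\bar W}].$$
By Lemmas 1 and 2(b), the leading term in $\hbar$ of $K$ has the form $U^{-1}M_a+(S,\Lambda)$, where $\Lambda$ has ${\rm gh}\le0$. Adding the Ward identity for $a$ changes this term by
$$(\delta_aW)X_W-M_a=-U^{-1}M_a .$$
Repeating this for $K-\mathcal B\Lambda$ at successive orders, we arrange that $K=\mathcal B\Lambda$ at $C=0$. It follows that $\beta_{\bar W}=0$.

**Order $C$.** The functional $\Xi=[\mathcal V]-\mathcal BY'$ is Lorentz invariant and vanishes at $C=0$. Under (2.4), Eq. (2.10) gives
$$\Xi=\mathcal BK',\qquad K'=K-\mathcal B\Lambda .$$
Here $K'$ is linear in $C_{11}$, with $\sigma=4$, degree one and ${\rm gh}\le1$. Its terms therefore have $r={\rm gh}-1\le0$, whereas those of $\Xi$ have $r\le-2$. We remove the parts of $K'$ with $r=0$ and $r=-1$ in turn.

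Each power of $\xi$ in $\mathcal B$ lowers $r$ by one. So as long as $K'$ has terms with $r>-2$, its part of highest $r$ is annihilated by $\mathcal B|_{\xi=0}$. We apply Lemma 1 to the leading term in $\hbar$ of this part.

For $r=0$ that term has ${\rm gh}=1$ and is exact, since $\mathcal G$ has no elements of positive ghost number. For $r=-1$ it is equivalent to a gauge-invariant polynomial without antifields. By (2.2) it is built from $\nabla_2,\bar\lambda,\bar\phi,\psi_2,F$, and after integration by parts the possibilities are
$$\bar\phi\,p'(f_{22})\psi_2,\qquad q'(\psi_2,\psi_2,\psi_2),\qquad\langle f_{22},b\rho_2\rangle,$$
with invariant tensors $p',q',b$. The $\lambda$ equation of motion reduces the third to the first. The first two are precisely the $X_i$ belonging to $p$ and $q$.

Order by order in $\hbar$ we thus obtain
$$K'=-\beta_pY_p-\beta_qY_q+K''+\mathcal B\Lambda',$$
where $K''$ has $r\le-2$. By (L), $K''$ extends to a Lorentz-invariant functional, and
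$$[\mathcal V+\beta_p\partial_p+\beta_q\partial_q]-\mathcal B(Y'+K'')$$
vanishes through first order in $C$, for all $\xi$ and $C$.

**Order $C^2$.** The remainder is $\mathcal B$-closed and has ghost number zero. By (2.9), applied at each order in $\hbar$, it equals $-[\beta_k\partial_k]$ plus a $\mathcal B$-exact term. This gives (1.7) and completes the proof of the theorem. ∎

## 3. Conclusions

We have shown that the theory (1.3) is renormalisable to all orders with gauge invariance and $\mathcal N=\frac12$ supersymmetry intact, and that $C$ does not run. The symmetries alone would allow $C$ to run, and would allow arbitrary couplings $C^{\alpha\beta}\bar\phi\bar\phi\psi_\alpha\psi_\beta$. The extended identity (2.5) shows that neither is needed.

By averaging, the counterterms can be made to respect any flavour or charge conjugation symmetry of the action. The $SU(N)\times U(1)$ model of Ref. [6] therefore needs at most seven running couplings at any order: $g$, $g_0$, $\gamma_2$, the $U(1)$ counterpart of $\gamma_2$, and three $\bar\lambda^4$ couplings.

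Two features of the one-loop calculation in Ref. [6] are explained by this framework. First, $\lambda^*$ and $\bar F^*$ are the only antifields in (2.2). So $\lambda$ and $\bar F$ are the only fields that can require a $C$-dependent redefinition, at any order. Second, expanding the square $\langle\hat f,\hat f\rangle$ in (1.5) gives $\gamma_1=\frac12(g^2/g_0^2-1)$ in the notation of Ref. [6]. At $g=g_0$ the ratio $Z_g/Z_{g_0}=1-3Ng^2L$ then reproduces the counterterm $Z_1^{(1)}=-3Ng^2L$ found there.

A coupling-dependent rescaling of $C$ would make it run, so the theorem necessarily refers to a choice of scheme. We have constructed such a scheme, but have not shown that it coincides with minimal subtraction in dimensional reduction. We have also not treated mass terms, or calculated $\beta_p$, $\beta_q$ and $\beta_k$.

## Appendix A. Removal of the ghosts

**Lemma 1.** *Let $C=0$, and let $\mathcal D$ be the operator of Section 2.2, or $(S,\cdot\,)$ at $\xi=(1,0)$ or at $\xi=0$. Let $\Delta\in\mathcal K$ have ${\rm gh}\le1$ and satisfy $\mathcal D\Delta\in\mathcal G$. Suppose that $\sigma=4$, or that $\sigma=0$ and the degree is at most zero. Then $\Delta-\mathcal D\Lambda\in\mathcal G$ for some $\Lambda\in\mathcal K$ with ${\rm gh}\le0$.*

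*Proof.* The hypothesis excludes terms with ${\rm gh}=1$ and $r=\omega=0$. Write $\mathcal D=\gamma+\mathcal D_1$, where $\gamma$ now also rotates the antifields and $\mathcal D_1$ preserves the number of ghosts $c$.

Give $c^*$ antifield number two and the other antifields number one. The weights bound the antifield number by three, so $\Delta$ contains at most four ghosts. Its part $\Delta_m$ with the greatest number $m$ of ghosts is $\gamma$-closed. We show that $\Delta_m$ can be removed if $m>0$.

Consider first terms containing covariant letters $\varphi$, meaning any field or antifield other than $A$ and $c$. Their density may be taken proportional to $\sum\varphi\,\delta\Delta_m/\delta\varphi$. This is $\gamma$-closed without integration by parts, because $\gamma$ acts on the $\varphi$ linearly and without derivatives. It contains no undifferentiated abelian ghost.

The cohomology of $\gamma$ on such densities is the space of gauge-invariant polynomials tensored with $H(\mathfrak g_{ss})$ [17]. It vanishes for $m=1,2,4$. For $m=3$ it leaves $\int\sum_a\theta_aJ_a$, where $\theta_a={\rm tr}\,c^3$ for the $a$-th simple factor. Each $J_a$ has antifield number at least two, and so by weight contains no derivatives. Evaluating the three-ghost part of $\mathcal D\Delta$ on constant $c$ gives $\mathcal D\int J_a=0$.

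Let $\delta$ be the part of $(S,\cdot\,)$ that lowers antifield number. The auxiliary fields and their antifields form $\delta$-doublets. Without them, the only terms of antifield number at least two are $c^*$ and $\lambda^*\lambda^*$. The first has $r=\omega=0$ and is excluded. The second is not $\delta$-closed, since its variation contains $\lambda^*\rho$. Working upwards in powers of $\chi$ and in antifield number, we obtain $J_a=\mathcal DJ_a'$ with $J'_a$ of antifield number three. Subtracting $\mathcal D\int\sum\theta_aJ'_a$, with the appropriate sign, removes $\Delta_3$.

Terms containing only $A$ and $c$ have $r=0$ and $m\le1$. If $m=1$, the hypothesis forces $\omega=4$. By the classification of solutions of the Wess–Zumino condition [17], they are sums of three kinds of term:

* $\gamma$-exact terms;
* polynomials in the exterior forms $A,dA,c,dc$, which at weight four are Lorentz scalars and so are absent;
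* abelian ghosts times gauge-invariant polynomials.

In the last case the ghost equation makes the polynomial a total derivative. Since $\omega\neq0$ it is not a characteristic class. It is therefore the divergence of a gauge-invariant current [17], and the term is $\gamma$-exact.

We are left with $m=0$ and $\gamma\Delta=0$, so $\Delta\in\mathcal G$. ∎

The same classification shows that the elements of $\mathcal G$ have gauge-invariant densities, since there is no Chern–Simons term of weight four.

## Appendix B. Cohomology of one supercharge

We work in $\mathcal G$ at $C=0$ and $\xi=(1,0)$. Write $B'=Q_1+(I,\cdot\,)$, where $Q_1$ is extended to the antifields. The first term preserves the number of antifields and the second lowers it by one.

**Lemma 2.**

*(a) A $B'$-closed element with $\sigma=0$ and degree zero equals some $I_0[\delta\bar W]$ plus an exact term.*

*(b) If $K$ has $\sigma=0$ and degree $-1$, and $B'K$ has the form $I_0[\delta\bar W]$, then $K$ equals a flavour generator $M_a$ plus an exact term.*

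*(c) Consider elements without antifields and with at least as many unbarred as barred matter fields. Their $Q_1$ cohomology vanishes for $\sigma=0$, $r\ge0$. For $\sigma=4$, $r\ge-3$ it is spanned by (2.8).*

*Proof.* The antifield $c^*$ has weight four and occurs only on its own, in degree $-2$, so we may leave it out. Use $D+f_{12}$ as a variable in place of $D$. Then
$$(\phi,\psi_1),\qquad(\psi_2,F),\qquad(\lambda_2,D+f_{12})$$
and their antifields are $Q_1$-doublets, with a gauge-covariant contracting homotopy. We may drop them. The remaining non-zero transformations of fields are
$$Q_1A_2=\bar\lambda,\quad Q_1\lambda_1=f_{11},\quad Q_1\bar\psi=\nabla_1\bar\phi,\quad Q_1\bar F=\nabla_1\cdot\bar\psi+\bar\phi R(\lambda_1).$$
Below, $b,b',e,e',e''$ denote equivariant linear maps.

*Sector $\sigma=0$, with antifields.* The monomials with two or more antifields are
$$\lambda^*\lambda^*,\qquad\lambda^*\bar\phi\bar F^*,\qquad\bar\phi^2\bar F^{*2},\qquad\bar F^{*3}.$$
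All have $\sigma=4$, so none occurs. A term with one antifield is a covariant variation $v$ of the fields, on which $Q_1$ acts by the graded commutator.

In degree $-1$, $v$ consists of separate linear transformations of $\bar\lambda,\lambda_1,\bar\phi,\bar\psi,\bar F$. Commutation with $Q_1$ on $A_2$ and $\lambda_1$ makes the first two vanish. Commutation on $\bar\psi$ and $\bar F$ makes the last three equal. This is a flavour generator.

In degree zero the general variation is
$$vA_2=b\bar\lambda,\quad v\lambda_1=b'f_{11},\quad v\bar\psi=\nabla_1\bar\phi\,e,\quad v\bar F=\nabla_1\cdot\bar\psi\,e'+\bar\phi\,e''(\lambda_1).$$
Commutators of $Q_1$ with the linear transformations remove $b,b',e,e'$. Closure on $\bar F$ then requires $\bar\phi\,e''(f_{11})=0$, so $e''=0$.

*Sector $\sigma=0$, without antifields.* For $r>0$ the only term is $\langle\lambda_1,bf_{22}\rangle$. Its variation
$$\langle f_{11},bf_{22}\rangle-\langle\lambda_1,b\rho_2\rangle$$
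is non-zero for $b\ne0$. Modulo this variation and total derivatives, the matter-free terms with $r=0$ are
$$\langle f_{12},bf_{12}\rangle+\langle\lambda_1,b'\rho_2\rangle,$$
with $b$ symmetric. Their variation is $\langle f_{12},b\rho_1\rangle+\langle f_{11},b'\rho_2\rangle$. If its integral vanishes, the term bilinear in $A_2$ and $\bar\lambda$ gives $b=0$, and then $b'=0$.

The matter terms with $r=0$ are
$$a_1^{i(jl)}\bar F_i\bar\phi_j\bar\phi_l+a_2^{(ij)l}\,\bar\psi_i\cdot\bar\psi_j\,\bar\phi_l .$$
Cancellation of the terms $\bar\phi\,\nabla_1\bar\phi\cdot\bar\psi$ in the variation requires $a_1=a_2$. The tensor is then totally symmetric, and the term has the form (1.4). It is not $Q_1$-exact, since no term with $r=1$ contains matter.

To obtain (a) and (b), apply these results first to the component with the most antifields, subtract the corresponding $B'$-exact term or flavour generator, and descend. The matter-free calculation gives (c) for $\sigma=0$.

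*Sector $\sigma=4$.* Under the hypothesis of (c), only $\nabla_2$ and $\bar\lambda$ remain. Write $f=f_{22}$ and $\rho=\rho_2$, so that $Q_1f=\rho$ and $Q_1\rho=0$. Up to total derivatives the terms are as follows, where $h'$ is any equivariant quadratic map.

| $r$ | Terms |
|---|---|
| $0$ | $\langle f,bf\rangle$, with $b$ symmetric |
| $-1$ | $\langle f,b\rho\rangle$ |
| $-2$ | $\langle\rho,b\rho\rangle$, with $b$ antisymmetric; $\langle f,h'(\bar\lambda)\rangle$ |
| $-3$ | $\langle\rho,h'(\bar\lambda)\rangle$; $T_{ABC}\bar\lambda^{A\dot\alpha}\bar\lambda^{B\dot\beta}\nabla_{2(\dot\alpha}\bar\lambda^C_{\dot\beta)}$ |

The last term is antisymmetric in $A,B$. Integration by parts makes it antisymmetric in $B,C$ modulo terms containing $\rho$, so we may take $T$ totally antisymmetric.

The operator $Q_1$ maps
$$\langle f,bf\rangle\mapsto2\langle f,b\rho\rangle,\qquad\langle f,b\rho\rangle\mapsto\langle\rho,b\rho\rangle,\qquad\langle f,h'\rangle\mapsto\langle\rho,h'\rangle .$$
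The first two maps pair off all the terms containing $b$. The third is injective, because the functional derivative of $\int\langle\rho,h'\rangle$ with respect to $\bar\lambda$ contains $\nabla_{2(\dot\alpha}\bar\lambda_{\dot\beta)}$ with coefficient $h'$. Only the $T$ terms remain.

An invariant three-form on $\mathfrak g$ is a sum of structure constants of the simple factors and a three-form on the centre. For a simple factor, the variation of the $T$ term is a non-zero multiple of
$${\rm tr}\,\{\bar\lambda^{\dot\alpha},\bar\lambda^{\dot\beta}\}\{\bar\lambda_{\dot\alpha},\bar\lambda_{\dot\beta}\},$$
which is already non-zero on an $su(2)$ subalgebra. The closed terms are therefore the abelian ones, (2.8). ∎
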